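\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dh}{\widehat{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Hypercyclic Toeplitz operators without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the hypercyclicity of a Toeplitz operator on $H^2$ can be read from the curve traced by its symbol. Among all continuous closed curves with finitely many simple crossings, we characterize those for which some (equivalently, a generic) parametrization gives a hypercyclic operator. Among the Lipschitz ones, we characterize those for which every continuous parametrization does. The main tool is a completeness theorem for eigenvectors which needs no regularity of the parametrization. We also obtain a hypercyclic Toeplitz operator whose spectrum misses the open unit disc.
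\end{abstract}

\maketitle
\sloppy

\section{Introduction and main results}

Let $\D$ be the unit disc, $\T$ the unit circle and $\Dh=\C\setminus\overline{\D}$. The {\it Toeplitz operator} with symbol $\phi\in L^\infty(\T)$ acts on the Hardy space $H^2$ by $T_\phi f=P_+(\phi f)$, where $P_+$ is the Riesz projection. An operator $T$ is {\it hypercyclic} if some orbit $\{T^kx: k\ge0\}$ is dense.

After the first example of S. Rolewicz \cite{rol}, G. Godefroy and J. Shapiro \cite{gs} proved that, for nonconstant $f\in H^\infty$, the operator $T_{\bar f}$ is hypercyclic exactly when $f(\D)$ meets $\T$. S. Shkarin \cite{sh} settled the tridiagonal case and asked for a description of all hypercyclic Toeplitz operators. Symbols with polynomial or rational antianalytic part were studied by A. Baranov and A. Lishanskii \cite{bl} and by E. Abakumov, A. Baranov, S. Charpentier and A. Lishanskii \cite{abcl}. Using the model theory of D. Yakubovich \cite{y1,y2}, E. Fricain, S. Grivaux and M. Ostermann \cite{fgo} treated symbols of class $C^{1+\eps}$, $\eps>1/2$, with nonvanishing derivative.

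The conditions found in these papers are mostly geometric: they concern the position of the curve $\phi(\T)$ relative to $\T$. The proofs, however, need the symbol to be smooth or meromorphic. Our purpose is to find out what the curve alone decides.
\medskip

Let $\gamma:\T\to\C$ be continuous and let $\Gamma=\gamma(\T)$. The {\it parametrizations} of $\gamma$ are the functions $\gamma\circ h$, where $h$ belongs to the group $\mathcal H$ of orientation preserving homeomorphisms of $\T$. With the uniform topology, $\mathcal H$ is a Baire space. For $\lambda\notin\Gamma$, let $n(\lambda)$ be the number of {\it clockwise} turns of $\gamma$ around $\lambda$. All the operators $T_{\gamma\circ h}$ have the same spectrum
$$
\sigma=\Gamma\cup\{\lambda: n(\lambda)\ne0\}.
$$
We begin with necessary conditions.

\begin{proposition}
\label{nec}
If $\gamma$ is continuous and $T_\gamma$ is hypercyclic, then the following Winding Condition and Contact Condition hold\textup:
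\medskip

{\bf (WC)} $n(\lambda)\ge0$ for all $\lambda\notin\Gamma$\textup;
\medskip

{\bf (CC)} $\sigma$ meets $\Dh$, and some $\xi\in\sigma\cap\T$ is a limit of points $\lambda\in\sigma$ with $\Re(\bar\xi\lambda)<1$.
\end{proposition}

Since $\sigma$ is connected, (CC) holds whenever $\sigma$ meets both $\D$ and $\Dh$. It also allows $\sigma$ to touch $\T$ from outside, provided that it bends across the tangent line.

We say that $\gamma$ is {\it in general position} if it is one-to-one except for finitely many double points, at each of which the two branches cross (that is, a local homeomorphism of the plane takes them to the coordinate axes). No regularity is assumed. Every Jordan curve is in general position, even if it has positive area. For such curves the necessary conditions are generically sufficient.

\begin{theorem}
\label{some}
For a curve $\gamma$ in general position, the following are equivalent\textup:
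\begin{enumerate}
\item $T_{\gamma\circ h}$ is hypercyclic for some $h\in\mathcal H$\textup;
\item $T_{\gamma\circ h}$ is hypercyclic for all $h$ in a dense $G_\delta$ subset of $\mathcal H$\textup;
\item $\gamma$ satisfies {\rm (WC)} and {\rm (CC)}.
\end{enumerate}
\end{theorem}

It was asked in \cite{abcl} whether the spectrum of a hypercyclic Toeplitz operator has to meet $\D$. It does for the symbols considered there (Remark \ref{rat}), but Theorem \ref{some} shows that it need not for continuous symbols (Example \ref{ann}).
\medskip

The double points cut a curve in general position into {\it edges}. Two components of $\C\setminus\Gamma$ are {\it adjacent} if they lie on the two sides of an edge; the values of $n$ on them then differ by one. As in \cite{fgo}, a component is {\it maximal} if $n$ is smaller on all adjacent components. We call the curve {\it Lipschitz} if every simple arc in $\Gamma$ is locally, in suitable orthogonal coordinates, the graph of a Lipschitz function. This is a condition on the set $\Gamma$ only. Piecewise $C^1$ curves without zero angles satisfy it.

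\begin{theorem}
\label{all}
Let $\gamma$ be a Lipschitz curve in general position. Then $T_{\gamma\circ h}$ is hypercyclic for every $h\in\mathcal H$ if and only if $\gamma$ satisfies {\rm (WC)} and the Maximal Component Condition\textup:
\medskip

{\bf (MCC)} every maximal component of $\C\setminus\Gamma$ meets $\T$.
\medskip

\noindent In this case all these operators are mixing and chaotic.
\end{theorem}

For smooth symbols, the sufficiency of (WC) and (MCC) was proved in \cite{fgo}; a forerunner is the decreasing valence condition of \cite{abcl}. Theorem \ref{all} removes the smoothness and shows that no weaker condition on the curve will do. Both theorems rest on the proof of the next result, which for smooth symbols is due to Yakubovich \cite{y1}.

\begin{theorem}
\label{compl}
Let $\phi$ be any parametrization of a Lipschitz curve in general position satisfying {\rm (WC)}. Then the eigenvectors of $T_\phi$ are complete in $H^2$.
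\end{theorem}

A single spiral point can destroy the conclusions of Theorems \ref{all} and \ref{compl} (Example \ref{spiral}). We do not solve Shkarin's problem for all symbols. In particular, we do not describe the exceptional parametrizations in Theorem \ref{some} and, unlike \cite{fgo}, we consider neither other kinds of self-intersections nor the spaces $H^p$.

The formulas for the eigenvectors, and the relation between their values on the two sides of the curve, come from \cite{y1}. The propagation of orthogonality from one component to the next, and the role played there by meromorphic continuation of the inverse of the symbol, come from \cite{fgo}. Our main new step is Lemma \ref{key}, which replaces the model theory. It bounds the eigenvectors near the curve by a power less than one of a maximal function, and such a power is integrable for every parametrization. It also covers step functions, from which Theorem \ref{some} follows by Baire's theorem.

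Section \ref{ex} contains examples. Necessity is proved in Section \ref{snec} and sufficiency in Section \ref{ssuf}.

\section{Examples}
\label{ex}

\begin{example}
The curve $\gamma(z)=c(2\bar z^2+\bar z)$, $c>0$, is a lima\c{c}on. Its only maximal component is the inside of the small loop, which contains $0$. The maximum of $|\gamma|$ is $3c$ on the whole curve and $2c$ on the small loop. Hence no parametrization gives a hypercyclic operator if $c\le1/3$, generic but not all parametrizations do if $1/3<c\le1/2$, and all do if $c>1/2$.
\end{example}

\begin{example}
\label{ann}
Let $\gamma$ be the clockwise boundary of $\sigma=\{1\le|\lambda|\le2,\ \Im\lambda\ge0\}$. Condition (CC) holds at $\xi=i$. So a generic parametrization gives a hypercyclic Toeplitz operator whose spectrum does not meet $\D$. For the smooth symbols of \cite{fgo}, in contrast, $\T$ must meet the interior of the spectrum.
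\end{example}

\begin{remark}
\label{rat}
This cannot happen if $\phi$ has rational antianalytic part. Indeed, then $\phi=F/B$ with $F\in H^\infty$ and $B$ a finite Blaschke product. If $\sigma(T_\phi)\cap\D=\emptyset$, then $|\phi|\ge1$ a.e., and $F$ is an invertible element of $H^\infty$ times a Blaschke product of the same degree as $B$. Hence $\phi=f\bar g$ with $f,g$ invertible in $H^\infty$. So $T_\phi^{-1}=T_{1/f}T_{1/\bar g}$ is similar to the contraction $T_{1/\bar g}T_{1/f}=T_{1/\phi}$, and $T_\phi$ is not hypercyclic.
\end{remark}

\begin{example}
\label{spiral}
Logarithmic spirals are known to affect Toeplitz spectra \cite{bk}; here one creates an eigenvalue of the adjoint. Let $h$ be an increasing smooth diffeomorphism of $[0,2\pi]$ with $h'(2\pi)=e^{-4\pi}h'(0)$. With $z=e^{it}$, put
$$
\psi_0=1-e^{ih(t)},\qquad \psi=\psi_0|\psi_0|^{i}.
$$
The map $\lambda\mapsto\lambda|\lambda|^i$ is bi-Lipschitz and preserves orientation and modulus. Thus $\phi=\bar\psi$ is a bi-Lipschitz clockwise parametrization of a Jordan curve whose interior meets $\T$.

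The function $q=\psi_0/(1-z)$ is smooth and zero-free on $[0,2\pi]$, and the argument of $q|q|^i$ changes by $-4\pi$. So $q|q|^i=\bar z^2e^{L}$, with $\Re L$ bounded and $\Im L$ Lipschitz on $\T$. Therefore $e^L=1/(a\bar b)$ with $a,b$ invertible in $H^\infty$. The bounded function $g=(1-z)^{-i/2}a$ satisfies
$$
\psi g=(\bar z^2-\bar z)(1-\bar z)^{i/2}/\bar b,
$$
whence $T_\phi^*g=0$. So $T_\phi$ is not hypercyclic. By Coburn's lemma $T_\phi$ is injective, so $g$ is orthogonal to all its eigenvectors.
\end{example}

\section{Necessary conditions}
\label{snec}

\subsection{Factorization}
In all the proofs we write $T=T_\phi$ and work with the symbol $\psi=\bar\phi$ of $T^*$. From now on $\Gamma$ is the curve of $\psi$, $\sigma=\sigma(T_\psi)$, and $w(\lambda)=n(\bar\lambda)$ is the usual winding number of $\psi$. Thus (WC) means $w\ge0$, conditions (CC) and (MCC) keep their form, and $w$ is larger on the left of an edge than on its right.

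We allow $\psi$ to be either continuous or a step function. In the second case $\Gamma$ is the polygon joining its consecutive values, and each side corresponds to a jump point. We identify $z=e^{it}$ with $t$ and write $\tilde v$ for the conjugate function of $v$.

For $\lambda\notin\Gamma$, let $L_\lambda$ be a branch of $\log((\psi-\lambda)\bar z^{w(\lambda)})$ which is continuous along $\Gamma$. Put $v_\lambda=\Im L_\lambda$, let $\ell_\lambda$ be the mean of $\log|\psi-\lambda|$ over $\T$, and define the outer functions
$$
a_\lambda=\exp(-P_+L_\lambda),\qquad b_\lambda=\exp\big(-\overline{(I-P_+)L_\lambda}\big).
$$
Then $b_\lambda(0)=1$, $|a_\lambda(0)|=e^{-\ell_\lambda}$, and on $\T$
\begin{gather}
\label{fac}
(\psi-\lambda)\,a_\lambda\bar b_\lambda=z^{w(\lambda)},\\
\label{mod}
|a_\lambda|^2=\frac{e^{-\ell_\lambda+\tilde v_\lambda}}{|\psi-\lambda|},\qquad
|b_\lambda|^2=\frac{e^{\ell_\lambda-\tilde v_\lambda}}{|\psi-\lambda|}.
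\end{gather}
We shall use a local form of a classical inequality of Zygmund (see \cite[Ch.~III]{gar}).

\begin{lemma}
\label{zyg}
Let $I'\Subset I$ be open arcs and let $v$ be a real function on $\T$ with oscillation at most $K$. Suppose that on $I$ it is the sum of an affine function of $t$ and a function $u$ with $|u|\le\pi/2$. Then
$$
\int_{I'}e^{\pm\tilde v}\cos u\,dt\le C(I,I',K).
$$
\end{lemma}

\begin{proof}
Extend $u$ by zero. The function $v-u$ has oscillation at most $K+\pi$ and is affine on $I$, so $|\tilde v-\tilde u|\le C(I,I',K)$ on $I'$. The analytic functions $\exp(\pm(\tilde u-iu))$ have nonnegative real part in $\D$ and modulus $1$ at the origin. By Fatou's lemma, $\int_\T e^{\pm\tilde u}\cos u\,dt\le2\pi$.
\end{proof}

If $\lambda\notin\Gamma$, then $\arg(\psi-\lambda)$ varies by less than $\pi$ near each point of $\T$. So the lemma shows that $a_\lambda^{\pm1}$ and $b_\lambda^{\pm1}$ are locally bounded in $H^2$, and that $b_\lambda$ is bounded in $H^2$ for large $\lambda$. Consequently, $\langle g,z^jb_\lambda\rangle$ is analytic in $\C\setminus\Gamma$ for $g\in H^2$, and $b_\lambda\to1$ weakly as $\lambda\to\infty$.

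The graph of a function misses one of the two vertical rays starting at any point off the graph. Hence, if $\Gamma$ is a Lipschitz curve in general position or a polygon, then
\begin{equation}
\label{osc}
\text{the oscillation of $v_\lambda$ is bounded uniformly in $\lambda\notin\Gamma$.}
\end{equation}

We also recall some standard facts \cite{gp}. If $T$ is hypercyclic, then its hypercyclic vectors are dense, $T^*$ has no eigenvalues and no nonzero bounded orbits, and $T^{-1}$ is hypercyclic if it exists.

\subsection{Proof of Proposition \ref{nec}}
If $w(\lambda)<0$, then $T^*a_\lambda=\lambda a_\lambda$ by \eqref{fac}. This proves (WC). Also, $\sigma$ meets $\Dh$ because $\|\psi\|_\infty=\|T\|>1$.

Suppose that (CC) fails. Then $\sigma\cap\D=\emptyset$, and near each $\xi\in\sigma\cap\T$ the set $\sigma$ lies in the half-plane $\Pi_\xi=\{\Re(\bar\xi\lambda)\ge1\}$. In particular, $\sigma\cap\T$ is finite. For $\lambda\in\D$ we have $w(\lambda)=0$, so $a_\lambda=(T^*-\lambda)^{-1}1$ by \eqref{fac}. Since $\Re(1-\lambda/\psi)>0$, the oscillation of $v_\lambda$ is bounded uniformly in $\lambda\in\D$.

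Fix $\xi\in\sigma\cap\T$. For $\lambda\in\D$ close to $\xi$, put $\rho=1-\Re(\bar\xi\lambda)$. Then $|\psi-\lambda|\ge\rho\ge|\lambda-\xi|^2/2$. Cover $\T$ by finitely many arcs $I'\Subset I$ such that $\psi(I)$ lies either in $\Pi_\xi$ or in a closed disc not containing $\xi$. On each of them Lemma \ref{zyg} applies to $v_\lambda$ with $\cos u\ge c\rho/|\psi-\lambda|$. By \eqref{mod},
$$
\|a_\lambda\|^2\le Ce^{-\ell_\lambda}\rho^{-1}\le C\rho^{-2}\le C|\lambda-\xi|^{-4}.
$$
Put $p(\lambda)=\prod_{\xi\in\sigma\cap\T}(\lambda-\xi)^2$ and $y=p(T^*)1$. Then $y\ne0$, since $T^*$ has no eigenvalues. The function $(T^*-\lambda)^{-1}y$ differs from $p(\lambda)a_\lambda$ by a polynomial in $\lambda$, so it is bounded in $\D$. Its Taylor coefficients $(T^*)^{-k-1}y$ are therefore bounded. This contradicts the hypercyclicity of $T^{-1}$. \qed

\subsection{Necessity in Theorem \ref{all}}
By Proposition \ref{nec} we may assume $w\ge0$. Let $\Omega$ be a maximal component which misses $\T$. It lies on the left of all its boundary edges, and at a double point it can occupy only the quadrant lying on the left of both branches. So $\partial\Omega$ is a Lipschitz Jordan curve. A conformal map $\Phi:\D\to\Omega$ and its inverse are H\"older continuous up to the boundary \cite[Ch.~5]{pom}. Let $A(\D)$ be the disc algebra.

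\begin{lemma}
\label{island}
There exist a parametrization $\psi$ of $\Gamma$ and a nonzero bounded linear map $f\mapsto g_f$ from $A(\D)$ to $H^\infty$ such that $T_\psi g_f=g_{\Phi f}$.
\end{lemma}

The lemma implies that $T=T_\psi^*$ is not hypercyclic. Indeed, fix $f$ with $g_f\ne0$. If $\Omega\subset\D$, the orbit of $g_f$ under $T^*$ is bounded. If $\Omega\subset\Dh$, then
$$
|\langle x,g_f\rangle|=|\langle T^kx,g_{\Phi^{-k}f}\rangle|\le C\|T^kx\|,\qquad k\ge0,
$$
so every hypercyclic vector would be orthogonal to $g_f$.

\begin{proof}[Proof of Lemma \ref{island}]
If $\Gamma$ has no double points, take $\psi=\Phi$ and $g_f=f$. Otherwise, let $\omega_1,\dots,\omega_r\in\T$ be the points which $\Phi$ sends to double points, and let $A_1,\dots,A_r$ be the complementary open arcs. The edges $\Phi(A_j)$ occur along $\Gamma$ in some cyclic order. None of them immediately follows another, since each branch leaves $\partial\Omega$ at a double point.
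\smallskip

{\it Step 1. A meromorphic change of variable.}
For small $\delta>0$, choose real $\beta_j$ so that $Z_0(e^{i\theta})=e^{i(\beta_j+\delta\theta)}$, $e^{i\theta}\in A_j$, maps the arcs $A_j$ onto arcs with disjoint closures, placed in that cyclic order. On passing $\omega_j$, the function $Z_0$ is multiplied by a number $\kappa_j^2\ne1$, where $|\kappa_j|=1$. Put
$$
Y_j(\omega)=\frac{\cosh\sqrt u+\kappa_j\cos\sqrt u}{\cosh\sqrt u+\bar\kappa_j\cos\sqrt u},
\qquad u=i\,\frac{\omega_j+\omega}{\omega_j-\omega}.
$$
This function is unimodular on $\T\setminus\{\omega_j\}$. Its numerator and denominator become bounded in $\D$ when multiplied by $\exp(-2\sqrt{-iu})$. As $u\to\infty$ in the sectors $|\arg u|\le\pi/4$ and $|\arg(-u)|\le\pi/4$, it tends to $1$ and to $\kappa_j^2$ respectively, with error $O(e^{-c\sqrt{|u|}})$.

Hence $Z_0/\prod_jY_j$ is smooth and unimodular on $\T$. Approximate it in $C^1(\T)$ by a rational function $Q=\omega^kP/\bar P$, where $P$ is a trigonometric polynomial, and put $Z=Q\prod_jY_j$. Then $Z=Z_1/Z_2$ with $Z_1,Z_2\in H^\infty$. If the approximation is good enough, $Z$ maps the $A_j$ diffeomorphically, preserving orientation, onto arcs $E_j$ with disjoint closures in the prescribed order.

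Let $d(\omega)=\min_j|\omega-\omega_j|$. By the above asymptotics, $Z$ and $Z'$ have limits in a small angle around each end of each $A_j$, and the limits of $Z'$ are nonzero. So, for small $\eps$, the function $Z$ is analytic and univalent in
$$
\Lambda=\{\omega: |1-|\omega||<\eps d(\omega)\},
$$
and both $|Z'|$ and $(1-|Z|)/(1-|\omega|)$ lie between two positive constants there.
\smallskip

{\it Step 2. The parametrization.}
Put $\psi=\Phi\circ Z^{-1}$ on the arcs $E_j$. On each complementary arc let $\psi$ run at constant speed through the corresponding remaining part of $\Gamma$. Then $\T$ splits into finitely many arcs on which $\psi$ and its inverse are H\"older. On such an arc $|\psi(t)-\lambda|\ge c|t-t_\lambda|^{N}$, where $\psi(t_\lambda)$ is a point nearest to $\lambda$. Taking Poisson integrals of the logarithms in \eqref{mod} and using \eqref{osc}, we get, with a larger $N$,
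\begin{equation}
\label{g1}
|a_\lambda(z)|+|b_\lambda(z)|^{-1}\le C(1-|z|)^{-N},\qquad z\in\D,\ \lambda\in\Omega.
\end{equation}
Since $L_\lambda$ is H\"older, $a_\lambda$ and $1/b_\lambda$ are in $A(\D)$. The H\"older constant of $v_\lambda$ is at most $C/\dist(\lambda,\Gamma)$. With \eqref{osc}, this gives $\|\tilde v_\lambda\|_\infty\le C\log(C/\dist(\lambda,\Gamma))$. Thus, enlarging $N$ again,
\begin{equation}
\label{g2}
\|a_\lambda\|_\infty\le C\dist(\lambda,\Gamma)^{-N},\qquad\lambda\in\Omega.
\end{equation}

{\it Step 3. The map.}
Take $\chi\in C^\infty(\D)$, $0\le\chi\le1$, equal to $1$ where $1-|\omega|<\eps d/4$ and to $0$ where $1-|\omega|>\eps d/2$, with $|\nabla\chi|\le C/d$. Write $w=w(\Omega)$ and put
\begin{gather*}
K(z,\omega)=a_{\Phi(\omega)}(z)\,\Phi'(\omega)Z_2(\omega)^w\prod_j(\omega-\omega_j)^{2N+2},\\
g_f(z)=\frac{\chi(\omega)f(\omega)K(z,\omega)}{Z'(\omega)}\bigg|_{\omega=Z^{-1}(z)}
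-\frac1\pi\int_\D\frac{\bar\partial\chi(\omega)f(\omega)K(z,\omega)}{z-Z(\omega)}\,dA(\omega).
\end{gather*}
Here $N$ is taken to be an integer, and the first term is zero outside $Z(\Lambda)$. The $\bar\partial$-derivatives of the two terms cancel, so $g_f$ is analytic in $\D$.

On the support of $\nabla\chi$ we have $1-|\omega|\asymp d$. Hence $|\Phi'|\le C/d$ there and, by Koebe's theorem, $\dist(\Phi(\omega),\Gamma)\ge cd^2$. By \eqref{g2}, $K\bar\partial\chi$ is bounded. So the integral term is continuous in $\overline\D$ and bounded by $C\|f\|_\infty$.

To bound the first term, fix $\omega$ in the support of $\chi$ and let $\lambda=\Phi(\omega)$. By \eqref{fac}, the function $F=(\Phi-\lambda)\,a_\lambda\circ Z$ extends analytically from $\Lambda\cap\D$ to $\Lambda$, with the values $Z^w/\overline{b_\lambda(1/\bar Z)}$ outside $\D$. By \eqref{g1}, $|F(\omega')|\le C|1-|\omega'||^{-N}$. Averaging the subharmonic function $\log|F|$ gives $|F|\le Cd(\omega)^{-N}$ in a disc of radius $cd(\omega)$ about $\omega$. Therefore
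$$
|\Phi'(\omega)a_\lambda(Z(\omega))|=|F'(\omega)|\le Cd(\omega)^{-N-1}.
$$
It follows that $\|g_f\|_\infty\le C\|f\|_\infty$.

For $f=\omega^k$, the integral term tends to zero on $\T$ as $k\to\infty$. The modulus of the first term on $E_j$ does not depend on $k$, and it is the boundary modulus of a nonzero bounded analytic function. So the map $f\mapsto g_f$ is nonzero.
\smallskip

{\it Step 4. The intertwining relation.}
In the boundary values of $\psi g_f-g_{\Phi f}$ the first terms cancel, because $\psi=\Phi\circ Z^{-1}$ on $E_j$. In the integral that remains, with $\lambda=\Phi(\omega)$, we have by \eqref{fac}
$$
P_+\frac{(\psi-\lambda)a_\lambda}{z-Z(\omega)}=P_+\frac{z^{w-1}}{(1-Z(\omega)\bar z)\,\bar b_\lambda}.
$$
This is a polynomial in $z$ and $Z(\omega)$, of degree less than $w$ in each. Its coefficients are analytic in $\lambda\in\Omega$ and bounded by \eqref{g1}. The factor $Z_2^w$ in $K$ removes the poles of $Z$. So every Taylor coefficient of $T_\psi g_f-g_{\Phi f}$ has the form $\int_\D H\bar\partial\chi\,dA$, where $H$ is analytic in $\D$ and $|H|\le Cd^{2N+2}/(1-|\omega|)$. The function $(1-\chi)H$, extended by zero, is Lipschitz with compact support. The integral of its $\bar\partial$-derivative therefore vanishes, which proves the lemma.
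\end{proof}

\section{Sufficient conditions}
\label{ssuf}

We use the following criterion (see \cite{gs} or \cite[Theorem 3.1]{gp}).

\begin{theorem*}[Godefroy--Shapiro Criterion]
Suppose that the eigenvectors of $T$ with eigenvalues in $\D$ are complete, and so are those with eigenvalues in $\Dh$. Then $T$ is mixing, hence hypercyclic. If the eigenvectors whose eigenvalues are roots of unity are also complete, then $T$ is chaotic.
\end{theorem*}

In Sections \ref{eig}--\ref{prop} we assume that $w\ge0$ and that one of the following holds:
\begin{enumerate}
\item[(A)] $\psi$ is a parametrization of a Lipschitz curve in general position;
\item[(B)] $\psi$ is a step function, its steps are shorter than $\pi/2$, and its polygon is in general position.
\end{enumerate}

\subsection{Computation of eigenfunctions}
\label{eig}
By \eqref{fac}, $\overline{(\psi-\lambda)}\,z^jb_\lambda=\bar z^{\,w(\lambda)-j}/\bar a_\lambda$. Hence
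$$
Tz^jb_\lambda=\bar\lambda z^jb_\lambda,\qquad 0\le j<w(\lambda).
$$
We say that $g\in H^2$ {\it annihilates} a component $\Omega$ of $\C\setminus\Gamma$ if it is orthogonal to these vectors for all $\lambda\in\Omega$. By analyticity, it suffices to check this on a set with a limit point in $\Omega$. A component with $w=0$ is annihilated by every $g$.

\subsection{Estimates near the curve}
Fix $\xi\in\Gamma$, and index by $j$ the one or two branches through $\xi$. Choose disjoint open arcs $I_j\subset\T$, shorter than $\pi/2$, such that the part of $\Gamma$ traced over $I_j$ is a Lipschitz graph with $\xi$ as an inner point. In case (B) this part consists of one side or two consecutive sides. Choose $\alpha_j\in\T$ so that $x_j=\Re(\bar\alpha_j\psi)$ is the abscissa of this graph and is nondecreasing on $I_j$. Put
$$
m_j(s)=1+\sup_{r>0}\frac1r\big|\{t\in I_j:|x_j(t)-s|\le r\}\big|.
$$
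Up to constants, this is the Hardy--Littlewood maximal function of a finite measure. The weak type inequality gives, for intervals $\Delta$ of length at most $1$,
\begin{equation}
\label{kol}
\int_\Delta m_j^{3/4}\,ds\le C|\Delta|^{1/4}.
\end{equation}

Let $V$ be a small disc centred at $\xi$. For $\lambda\in V$, put $s_j=\Re(\bar\alpha_j\lambda)$ and $m(\lambda)=\max_jm_j(s_j)$. If $m(\lambda)<\infty$, then $x_j-s_j$ changes sign at a unique point $\tau_j\in I_j$, and by monotonicity
\begin{equation}
\label{max}
|t-\tau_j|\le m(\lambda)\,|x_j(t)-s_j|,\qquad t\in I_j\setminus\{\tau_j\}.
\end{equation}
Put $\zeta_j=e^{i\tau_j}$. For $\lambda\notin\Gamma$, let $J(\lambda)$ be the set of branches which have $\lambda$ on their left, and define
$$
B_\lambda=b_\lambda\prod_{j\in J(\lambda)}(1-\bar\zeta_jz).
$$

\begin{lemma}
\label{key}
If $V$ is small enough, then for $\lambda\in V\setminus\Gamma$ with $m(\lambda)<\infty$,
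$$
\|B_\lambda\|+|a_\lambda(0)|\le Cm(\lambda)^{1/2},\qquad |a_\lambda(0)|\,\|B_\lambda\|\le Cm(\lambda)^{3/4}.
$$
\end{lemma}

\begin{proof}
On $I_j$, the number $\bar\alpha_j(\psi(t)-\lambda)$ lies in the left half-plane for $t<\tau_j$ and in the right half-plane for $t>\tau_j$. The passage between them is counterclockwise if $j\in J(\lambda)$ and clockwise otherwise. Thus on $I_j$
$$
\arg(\psi-\lambda)={\rm const}\pm\pi\mathbf 1_{\{t>\tau_j\}}+u,\qquad
|u|\le\frac\pi2,\qquad \cos u=\frac{|x_j-s_j|}{|\psi-\lambda|},
$$
with the upper sign exactly when $j\in J(\lambda)$.

The function $\theta=\arg(1-\bar\zeta_jz)$ is affine apart from a jump of $-\pi$ at $\tau_j$, and $\tilde\theta=-\log|z-\zeta_j|$. So $v=v_\lambda\pm\theta$ differs from $u$ by an affine function on $I_j$, and $e^{-\tilde v_\lambda}=e^{-\tilde v}|z-\zeta_j|^{\mp1}$. For either sign, \eqref{mod} and \eqref{max} give, on $I_j$,
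$$
|B_\lambda|^2\le4e^{\ell_\lambda}\frac{|z-\zeta_j|}{|\psi-\lambda|}\,e^{-\tilde v}
\le4e^{\ell_\lambda}m(\lambda)\,e^{-\tilde v}\cos u .
$$
By Lemma \ref{zyg} and \eqref{osc}, the integral of $|B_\lambda|^2$ over any fixed $I_j'\Subset I_j$ is at most $Ce^{\ell_\lambda}m(\lambda)$.

Take the $I'_j$ so large that the rest of the curve stays away from $\xi$. For small $V$, every point of $\T\setminus\bigcup I'_j$ has a neighbourhood on which $|\psi-\lambda|\ge c$ and $\arg(\psi-\lambda)$ varies by at most $\pi-c$, uniformly in $\lambda\in V$. By Lemma \ref{zyg} again, this part of $\T$ contributes at most $Ce^{\ell_\lambda}$. Hence
$$
\|B_\lambda\|^2\le Ce^{\ell_\lambda}m(\lambda).
$$
Finally, $|\psi(t)-\lambda|\ge|t-\tau_j|/m(\lambda)$ on $I_j$, and the arcs $I_j$ cover at most half of $\T$. Therefore $c\le|a_\lambda(0)|=e^{-\ell_\lambda}\le Cm(\lambda)^{1/2}$. Both inequalities follow.
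\end{proof}

In the next two lemmas $\xi$ is a simple point of $\Gamma$, and we drop the index $j$. For $\eta\in\Gamma\cap V$ we put $\eta_\pm=\eta\pm i\eps\alpha$, so that $\eta_+$ is on the left of $\Gamma$ and $\eta_-$ on the right. These points have the same $s$, $m$ and $\zeta$ as $\eta$.

\begin{lemma}
\label{jump}
If $m(\eta)<\infty$, then $a_{\eta_+}(0)/a_{\eta_-}(0)\to-\zeta$ and $B_{\eta_+}-B_{\eta_-}\to0$ weakly as $\eps\to0$.
\end{lemma}

\begin{proof}
The quotient $(\psi-\eta_+)/(\psi-\eta_-)$ tends to $1$ uniformly on the part of the curve outside any neighbourhood of $\eta$, and $w(\eta_+)=w(\eta_-)+1$. So, with a suitable choice of branches, for $t\in(\tau,\tau+2\pi)$,
$$
L_{\eta_+}-L_{\eta_-}\to-it=-\log(1-\bar\zeta z)+\log(1-\zeta\bar z)-i(\tau+\pi).
$$
By \eqref{osc} and \eqref{max} the convergence is dominated, so it holds in $L^1(\T)$. Hence, at every $z\in\D$,
$$
a_{\eta_+}(z)/a_{\eta_-}(z)\to z-\zeta,\qquad b_{\eta_-}(z)/b_{\eta_+}(z)\to1-\bar\zeta z .
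$$
It remains to note that $B_{\eta_\pm}$ are bounded in $H^2$ by Lemma \ref{key}.
\end{proof}

\begin{lemma}
\label{mor}
Let $F$ be analytic in $V\setminus\Gamma$ with $|F|\le Cm^{3/4}$. If $F(\eta_+)-F(\eta_-)\to0$ whenever $m(\eta)<\infty$, then $F$ extends analytically to $V$.
\end{lemma}

\begin{proof}
By \eqref{kol}, $F\in L^1(V)$. For $\chi\in C_c^\infty(V)$, Green's formula gives
$$
\int_V F\,\bar\partial\chi\,dA=\lim_{\eps\to0}\frac1{2i}\int_{\Gamma\cap V}\big[(F\chi)(\eta_+)-(F\chi)(\eta_-)\big]\,d\eta.
$$
On a Lipschitz graph $|d\eta|\le C\,ds$, so the limit is zero by \eqref{kol} and dominated convergence. Weyl's lemma finishes the proof.
\end{proof}

\subsection{Crossing the curve}
\label{prop}

\begin{proposition}
\label{cross}
Let $g\in H^2$, and let $\Omega_+$ and $\Omega_-$ be the components on the left and on the right of an edge.
\begin{enumerate}
\item If $g$ annihilates $\Omega_+$, then it annihilates $\Omega_-$.
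\item In case {\rm (B)} the converse holds, provided that $w(\Omega_-)\ge1$ and the edge contains at least two sides.
\item If $g$ annihilates all components, then $g=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=w(\Omega_-)$, so that $w(\Omega_+)=k+1$. Near a point of the edge consider the functions $F_l(\lambda)=\langle g,z^lB_\lambda\rangle$, $0\le l<k$.

(1) On the left of the edge $F_l=0$, since $z^l(1-\bar\zeta z)$ has degree at most $k$. On the right, $F_l=\langle g,z^lb_\lambda\rangle$ is analytic. By Lemmas \ref{key}--\ref{mor}, $F_l$ is analytic across the edge, so it vanishes on the right as well.

(2) Near an inner point of a side, $\zeta$ is the corresponding jump point and does not depend on $\lambda$. So $F_l$ is analytic on the left, and it vanishes on the right. By the same lemmas it vanishes on the left. Analytic continuation in $\Omega_+$ shows that $g\perp qb_\lambda$ for all $\lambda\in\Omega_+$ and all polynomials $q$ of degree at most $k$ with $q(\zeta)=0$. A second side gives the same conclusion with another point $\zeta'\ne\zeta$. Since $k\ge1$, these two families span all polynomials of degree at most $k$.

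(3) Consider the function
$$
G(\lambda)=a_\lambda(0)\langle g,z^{w(\lambda)}b_\lambda\rangle,
$$
which is analytic in $\C\setminus\Gamma$ and tends to zero at infinity.

Near any $\xi\in\Gamma$ the difference $w_0=w(\lambda)-\#J(\lambda)$ is constant. There are points with $J(\lambda)=\emptyset$; at a double point this is because the branches cross. Hence $w_0\ge0$. Since $g\perp z^lb_\lambda$ for $0\le l<w(\lambda)$, we have
$$
G(\lambda)=a_\lambda(0)\,\langle g,z^{w_0}B_\lambda\rangle\prod_{j\in J(\lambda)}(-\bar\zeta_j).
$$
So $|G|\le Cm^{3/4}$ by Lemma \ref{key}. If $\xi$ is a simple point, Lemma \ref{jump} gives $G(\eta_+)-G(\eta_-)\to0$, and $G$ is analytic near $\xi$ by Lemma \ref{mor}.

The double points are therefore isolated singularities of $G$. Near such a point $\xi$, the mean value inequality and \eqref{kol} give $|G(\lambda)|\le C|\lambda-\xi|^{-3/4}$, so the singularity is removable. By Liouville's theorem $G=0$.

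Thus $g\perp z^lb_\lambda$ for $0\le l\le w(\lambda)$ and all $\lambda\notin\Gamma$. Letting $\lambda\to\infty$ we get $g(0)=0$, and we see that $g/z$ again annihilates all components. By induction, all Taylor coefficients of $g$ vanish.
\end{proof}

\subsection{Proof of Theorems \ref{all} and \ref{compl}}
Theorem \ref{compl} follows from Proposition \ref{cross}(3), and the necessity in Theorem \ref{all} was proved in Section \ref{snec}.

Assume (WC) and (MCC). Let $X$ be $\D$, $\Dh$, or the set of roots of unity, and let $g$ be orthogonal to all eigenvectors of $T$ with eigenvalues in $X$. The set $X$ is invariant under conjugation and has a limit point in every maximal component. So $g$ annihilates the maximal components. Any other component is reached from a maximal one through a chain of adjacent components along which $w$ decreases. By Proposition \ref{cross}(1) and (3), $g=0$. The Godefroy--Shapiro Criterion now applies. \qed

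\subsection{Proof of Theorem \ref{some}}
We first inscribe a suitable polygon in the curve. The choice of vertices by last exit points is a known device; see \cite{bg}.

\begin{lemma}
\label{poly}
Let $\psi$ be a continuous curve in general position satisfying $w\ge0$ and {\rm (CC)}. There are partitions $\{t_i\}$ of $\T$ of arbitrarily small mesh such that the polygon with vertices $\psi(t_i)$ has the following properties. It is in general position, each of its edges contains at least two sides, and its winding number is nonnegative everywhere and positive somewhere in $\D$ and somewhere in $\Dh$.
\end{lemma}

\begin{proof}
Choose finitely many nodes on $\Gamma$, including the double points, which cut every edge into at least three arcs, each of parameter length less than $\delta$. Surround the nodes by disjoint closed discs of a small radius $r$, each meeting only the arcs which end at its centre.

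Consider the arc from a node $p$ to a node $q$. Let $p'$ be its last point in the disc about $p$, and let $q'$ be its first subsequent point in the disc about $q$. Replace its initial and final parts by the radii $[p,p']$ and $[q',q]$. The resulting arcs are simple and meet only at the nodes. For small $r$ the changes near a double point take place inside a neighbourhood in which $\Gamma$ is a topological cross. So the cyclic order of the four half-branches is preserved.

Now take $\eps$ much smaller than $r$. On the middle part from $p'$ to $q'$, put $p_0=p'$ and let $p_{i+1}$ be the last point within distance $\eps$ of $p_i$. By uniform continuity we reach $q'$ in finitely many steps. All sides $[p_i,p_{i+1}]$ have length $\eps$, except that the last may be shorter, and $|p_i-p_j|>\eps$ for $j\ge i+2$. Hence consecutive sides do not overlap. Nonconsecutive sides do not meet, since otherwise $|p_i-p_j|+|p_{i+1}-p_{j+1}|\le2\eps$.

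The endpoints of these sides lie outside the open discs. So a side meeting $[p,p')$ would be seen from $p'$ at an obtuse angle, and both its endpoints would be at distance less than $\eps$ from $p'$. This is impossible. In the same way, only the last side could meet $(q',q]$, and it does not, because it ends at $q'$. For small $\eps$, the polygonal lines coming from different arcs meet only at the nodes.

We have obtained a polygon in general position, with the same crossings as $\Gamma$, in the same order and with the same signs. These data determine the set of values of the winding number up to translation. For small $\delta$ the polygon is uniformly close to $\psi$, so it takes every winding number that $\Gamma$ takes. The two finite sets of values therefore coincide, and the winding number of the polygon is nonnegative.

Every point of the polygon is a limit of points where its winding number is positive. Since $\Gamma$ meets $\Dh$, there are such points in $\Dh$ when $\delta$ is small. If $\sigma$ meets $\D$, then either $\Gamma$ meets $\D$ or $w(0)>0$, so there are such points in $\D$ too.

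Suppose finally that $\sigma\cap\D=\emptyset$. The point $\xi$ in (CC) then lies on $\Gamma$. Take $\lambda\in\sigma$ very close to $\xi$ with $\Re(\bar\xi\lambda)<1$. The segment from $\xi$ to $\lambda$ enters $\D$ at once, and then meets $\Gamma$ for the first time at some point $\eta$. This point is joined to $\xi$ by a subarc of an edge, of parameter length less than $\delta$. Replace this subarc by the chord $[\xi,\eta]$. As before, this preserves general position and the crossings. Now carry out the construction with the chord as one of the arcs, and discard the vertices interior to it. The polygon is inscribed in $\psi$ and has a side which meets $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{some}]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{nec}. Assume (3). For open balls $U,U'$ from a countable base of $H^2$, put
$$
\mathcal O(U,U')=\{h\in\mathcal H:\ T_{\gamma\circ h}^kU\cap U'\ne\emptyset\ \text{for some }k\}.
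$$
These sets are open. By Birkhoff's transitivity theorem \cite{gp}, their intersection is the set of $h$ for which $T_{\gamma\circ h}$ is hypercyclic. By Baire's theorem it suffices to show that each of them is dense.

Fix $h\in\mathcal H$ and $0<\delta<\pi/2$. Apply Lemma \ref{poly} to $\psi=\overline{\gamma\circ h}$, with mesh less than $\delta$. Let $\psi_*$ be the step function equal to $\psi(t_i)$ on $[t_i,t_{i+1})$. It satisfies (B). We claim that $T_*=T_{\psi_*}^*$ is hypercyclic.

When we follow the polygon through a double point, the component on the left changes to an adjacent one, and all these components have $w\ge1$. Every other component is adjacent to one of them. So any two components with $w\ge1$ are joined by a chain of adjacent components with $w\ge1$. By Proposition \ref{cross}, a vector which annihilates one such component is zero. One of them meets $\D$ and one meets $\Dh$, so the Godefroy--Shapiro Criterion proves the claim.

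Choose $x\in U$ and $k$ with $T_*^kx\in U'$. Let $h_l\in\mathcal H$ fix all the points $t_i$ and tend to $t_i$ pointwise on $[t_i,t_{i+1})$ as $l\to\infty$. Then $\psi\circ h_l\to\psi_*$ boundedly and pointwise, so $T_{\gamma\circ h\circ h_l}\to T_*$ strongly. The same holds for the $k$th powers. Hence $h\circ h_l\in\mathcal O(U,U')$ for large $l$. Since $h_l$ is within $\delta$ of the identity and $\delta$ is arbitrary, $h$ lies in the closure of $\mathcal O(U,U')$.
\end{proof}

\end{document}
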